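\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{GenNonvanCon}{Generalised Nonvanishing Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title[Generalised Nonvanishing and the Euler characteristic]{On Generalised Nonvanishing\\ and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Minimal Model Program in lower dimensions, Lazi\'c and Peternell proved a nonvanishing theorem for divisors $K_X+\Delta+tL$ on klt pairs with $\chi(X,\OO_X)\neq0$, when $K_X+\Delta$ and $K_X+\Delta+L$ carry metrics with generalised algebraic singularities. We give a short proof of a sharper statement. The birational part of their argument is replaced by one descent along an Iitaka fibration, which is carried out by differentiating rational functions along the fibres.
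\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the main theorem of Lazi\'c and Peternell in \cite{LP20b}. It concerns the following problem, which they posed in \cite{LP20a}.

\begin{GenNonvanCon}
If $(X,\Delta)$ is a projective klt pair with $K_X+\Delta$ pseudoeffective and $L$ is a nef $\Q$-divisor on $X$, then each divisor $K_X+\Delta+tL$ with $t\geq0$ is num-effective, that is, numerically equivalent to an effective divisor.
\end{GenNonvanCon}

\subsection{The numerical class of an adjoint divisor}

A non-torsion divisor of degree zero on an elliptic curve shows that numerical equivalence cannot be replaced by $\Q$-linear equivalence in the conjecture. Lazi\'c and Peternell discovered that matters improve when the Euler characteristic of $\OO_X$ is nonzero. The simplest instance is the following result, see \cite[Theorems A and E]{LP20b}.

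\begin{thmA}\label{thm:A}
Assume that good models exist for klt pairs in dimensions at most $n$; this is known for $n\leq3$.

Let $(X,\Delta)$ be an $n$-dimensional projective klt pair with $K_X+\Delta$ pseudoeffective and $\chi(X,\OO_X)\neq0$, and let $D\equiv K_X+\Delta$ be a $\Q$-divisor. Then:
\begin{enumerate}
\item[(i)] $\kappa(X,D)\geq0$,
\item[(ii)] if $K_X+\Delta$ is semiample, then so is $D$.
\end{enumerate}
\end{thmA}

\subsection{Nonvanishing in the presence of singular metrics}

Behind Theorem \ref{thm:A} lies the central result of \cite{LP20b}, which is Theorem C there. The metrics which occur in it are recalled in Definition \ref{dfn:metric}.

\begin{thmA}\label{thm:B}
Assume that flips terminate and that the Abundance Conjecture holds in dimensions at most $n-1$.

Let $(X,\Delta)$ be an $n$-dimensional projective klt pair with $K_X+\Delta$ pseudoeffective and $\chi(X,\OO_X)\neq0$, and let $L$ be a nef $\Q$-divisor. Suppose that each of $K_X+\Delta$ and $K_X+\Delta+L$ carries a semipositive metric with generalised algebraic singularities.
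\begin{enumerate}
\item[(i)] For each $\Q$-divisor $L'\equiv L$ there is a rational number $t_0>0$ such that $\kappa(X,K_X+\Delta+tL')\geq0$ whenever $0\leq t\leq t_0$.
\item[(ii)] If moreover the semiampleness part of the Abundance Conjecture holds in dimension $n$, then $K_X+\Delta+tL$ is num-effective for all $t\geq0$.
\end{enumerate}
\end{thmA}

Both theorems follow quickly from the next one, which is what we actually prove.

\begin{thmA}\label{thm:C}
Assume that klt pairs of Kodaira dimension zero have good models in dimensions at most $n-1$.

Let $(X,\Delta)$ be an $n$-dimensional projective klt pair with $K_X+\Delta$ pseudoeffective and $\chi(X,\OO_X)\neq0$, and let $L$ be a pseudoeffective $\Q$-divisor. Suppose that each of $K_X+\Delta$ and $K_X+\Delta+L$ carries a semipositive metric with generalised algebraic singularities. Let $L'\equiv L$ be a $\Q$-divisor.
\begin{enumerate}
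\item[(i)] We have $\kappa(X,K_X+\Delta+tL')\geq0$ for all rational $0\leq t\leq1$.
\item[(ii)] If klt pairs of Kodaira dimension zero have good models also in dimension $n$, then $\kappa(X,K_X+\Delta+tL')\geq0$ for all rational $t\geq0$.
\end{enumerate}
\end{thmA}

Thus in Theorem \ref{thm:B} one can always take $t_0=1$, part (ii) holds up to $\Q$-linear equivalence, and $L$ need not be nef. By the Minimal Model Program and abundance for threefolds \cite{Kol92,KMM94}, Theorem \ref{thm:C}(i) is unconditional for $n\leq4$; this contains \cite[Corollary D]{LP20b}.

\subsection{The method and earlier work}

The proof begins as in \cite{LP18,LP20b}. Set $M=K_X+\Delta+L$, and suppose for simplicity that $(X,\Delta)$ is log smooth. The hard Lefschetz theorem of \cite{DPS01} yields differential forms with values in infinitely many multiples of $M$. A determinant construction, which goes back to \cite{DPS01} and is used in \cite[Lemma 4.1]{LP18}, together with a theorem of Campana and P\u aun \cite{CP19}, then gives a divisor $E\geq0$ and a number $c>0$ such that
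$$\kappa(X,M+\varepsilon E)\geq0\ \text{ for all rational }\varepsilon>0,\qquad cM-E\ \text{ is pseudoeffective}.$$
These steps are not new, and we include their proofs. The problem is to get rid of the error term $\varepsilon E$.

In \cite[Theorem 4.2]{LP20b} this is achieved by a specially chosen Minimal Model Program, which requires $K_X+\Delta$ and $L$ to be nef. To reach that situation one uses weak Zariski decompositions and several further runs of the Program. Uniruled varieties are treated separately by cyclic coverings, and part (ii) goes through the nef reduction and the canonical bundle formula.

We replace all of this by Proposition \ref{pro:descent}: a pseudoeffective divisor supported on an effective adjoint divisor $G$ acquires sections after adding any positive multiple of $G$, provided that a very general fibre of the Iitaka fibration of $G$ has a good model. This one statement removes the error term and also gives part (ii). No Minimal Model Program is run in the proof of Theorem \ref{thm:C}, and no result of \cite{LP18,LP20a,LP20b} is used. We apply the Campana--P\u aun theorem to the pair, and not just to the underlying variety, so it does not matter whether $X$ is uniruled.

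Proposition \ref{pro:descent} is close to the descent theorems of Nakayama \cite[Corollary V.2.26]{Nak04} and Lehmann \cite[Theorem 1.3]{Leh15}, which rest on flattening and the divisorial Zariski decomposition, and to the conjecture of Campana and Peternell studied in \cite{Sch22}. We prove it directly, by the classical device of dividing and differentiating which underlies the theory of Wronskians. Analogous problems for anticanonical divisors are treated in \cite{LMPTX} and, for smooth semipositive metrics, in \cite{OAI26a}.

Proofs of log abundance and of the Generalised Abundance Conjecture have recently been announced, see \cite{LA26,OAI26b}. The existence of good models makes Theorems \ref{thm:A} and \ref{thm:C} unconditional, but our arguments do not depend on those works. We do not revisit the other topics of \cite{LP20b}, namely numerical dimension one, maps to abelian varieties and the reduction to a weak form of the conjecture.

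\section{Preliminaries}\label{sec:prelim}

In this section we fix the notation and state the results which we quote. We work over $\C$, and all varieties and resolutions are projective.

\subsection{Divisors and good models}

We follow the terminology of \cite{KM98}. Boundaries have rational coefficients, and a $\Q$-divisor is understood to be $\Q$-Cartier whenever its numerical class is involved.

A $\Q$-divisor $D$ on a normal variety $X$ is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective $\Q$-divisor, that is, if $\kappa(X,D)\geq0$. For irrational $t$, the inequality in Theorem \ref{thm:B}(i) is read with $\R$-linear equivalence. For an integral Weil divisor $B$ we write
$$H^0(X,B)=\{s\in\C(X)^*\mid \ddiv s+B\geq0\}\cup\{0\}\subseteq\C(X).$$

A \emph{good model} of a klt pair $(X,\Delta)$ is a $(K_X+\Delta)$-non-positive birational contraction $\varphi\colon X\dashrightarrow X'$ such that $\varphi_*(K_X+\Delta)$ is semiample. It preserves the Kodaira dimension $\kappa(X,K_X+\Delta)$ of the pair. The existence of good models refers to pairs with $K_X+\Delta$ pseudoeffective. The \emph{semiampleness part} of the Abundance Conjecture asserts that $K_X+\Delta$ is semiample if it is nef and $\Q$-effective.

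We use Iitaka fibrations as in \cite[Theorem 2.1.33]{Laz04}, as well as the following standard consequence of vanishing theorems, see \cite[Corollary V.1.4]{Nak04} or \cite[11.2.14]{Laz04}.

\begin{lem}\label{lem:twist}
If $P$ is a pseudoeffective integral divisor on a smooth variety $Y$, then there is an integral divisor $H$ such that $H^0(Y,mP+H)\neq0$ for all positive integers $m$.
\end{lem}

\subsection{Singular metrics}

The next definition is taken from \cite{LP20b}.

\begin{dfn}\label{dfn:metric}
A $\Q$-Cartier $\Q$-divisor $M$ on a normal variety $X$ \emph{carries a semipositive metric with generalised algebraic singularities} if there are a resolution $\pi\colon Y\to X$, a positive integer $\ell$ with $\ell M$ Cartier, and a singular metric on $\OO_Y(\ell\pi^*M)$ with curvature current $\Theta+[B]$. Here $B$ is an effective $\Q$-divisor, and $\Theta$ is a closed semipositive current whose Lelong numbers all vanish.
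\end{dfn}

Numerically trivial line bundles on $Y$ have flat metrics, so this property depends only on the numerical class of $M$. Every $\Q$-effective $M$ has it, with $\Theta=0$.

We need only the following special case of the hard Lefschetz theorem \cite[Theorem 0.1]{DPS01}. The multiplier ideal which appears in the general statement is trivial here by Skoda's lemma \cite[Lemma 5.6]{Dem12}.

\begin{thm}\label{thm:DPS}
Let $Y$ be a smooth variety of dimension $n$, and let $\mathcal N$ be a line bundle with a singular metric whose curvature current is semipositive and has vanishing Lelong numbers. Then for each $q$ there is a surjection
$$H^0(Y,\Omega_Y^{n-q}\otimes\mathcal N)\to H^q(Y,\Omega_Y^n\otimes\mathcal N).$$
\end{thm}

\subsection{Positivity of the cotangent bundle}

We use the theorem of Campana and P\u aun in the following form.

\begin{thm}\label{thm:CP}
Let $(Y,\Delta)$ be a log smooth klt pair with $K_Y+\Delta$ pseudoeffective. If $\OO_Y(B)$ is an invertible subsheaf of $(\Omega^1_Y)^{\otimes k}$ for some $k\geq0$, then $c(K_Y+\Delta)-B$ is pseudoeffective for some integer $c\geq0$.
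\end{thm}

\begin{proof}
If $k=0$, take $c=0$. Otherwise, set $n=\dim Y$ and let $\gamma\colon Y'\to Y$ be a finite cover adapted to $\Delta$. The orbifold cotangent bundle is a vector bundle $\mathcal E\supseteq\gamma^*\Omega^1_Y$ of rank $n$ on $Y'$ with $c_1(\mathcal E)=\gamma^*(K_Y+\Delta)$. By \cite[Theorem 1.3]{CP19}, we have $c_1(\mathcal Q)\cdot\gamma^*\alpha\geq0$ for every quotient $\mathcal Q$ of $\mathcal E^{\otimes k}$ and every movable curve class $\alpha$ on $Y$. For $\mathcal Q=\mathcal E^{\otimes k}/\gamma^*\OO_Y(B)$ this reads
$$\big(kn^{k-1}(K_Y+\Delta)-B\big)\cdot\alpha\geq0.$$
A divisor which is nonnegative on all movable classes is pseudoeffective by \cite[Theorem 0.2]{BDPP}.
\end{proof}

\section{Descent along the Iitaka fibration}\label{sec:descent}

In this section we prove our main tool, Proposition \ref{pro:descent}. We begin with an elementary lemma. It turns a rational function into a function which is constant on the fibres of a fibration, at the cost of a fixed divisor of additional poles.

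\begin{lem}\label{lem:derivation}
Let $Y$ be a smooth variety and let $S$ be a reduced divisor on $Y$. Let $K\supseteq\C$ be a subfield which is algebraically closed in $\C(Y)$, and let $W\subseteq\C(Y)$ be a finite-dimensional $K$-vector subspace. Then for each integral divisor $H$ there is an integral divisor $R$ such that, for all integral divisors $B$ supported on $S$,
$$W\cap H^0(Y,B+H)\neq0\quad\Longrightarrow\quad K\cap H^0(Y,B+R)\neq0.$$
\end{lem}

\begin{proof}
We argue by induction on $\dim_KW$, the case $W=0$ being trivial. After dividing $W$ by one of its nonzero elements and changing $H$ by the corresponding principal divisor, we may assume that $1\in W$. If $W=K$, take $R=H$.

Otherwise, pick $w\in W\setminus K$. As $w$ is transcendental over $K$, there is a $K$-derivation $\partial$ of $\C(Y)$ with $\partial w\neq0$. Let $W'$ and $W''$ be the kernel and the image of the $K$-linear map $\partial|_W$. Both have smaller dimension than $W$, since $w\notin W'$ and $1\in W'$.

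View $\partial$ as a rational vector field on $Y$, with divisor of poles $Q$. A regular vector field preserves regular functions, and it lowers the order of a rational function along a prime divisor by at most one. Hence, if $H_{\mathrm{red}}$ is the sum of the components of $H$, then
$$\partial\big(H^0(Y,B+H)\big)\subseteq H^0(Y,B+H''),\quad\text{where }H'':=H+H_{\mathrm{red}}+S+Q.$$
Note that $H''$ does not depend on $B$. Now a nonzero $s\in W\cap H^0(Y,B+H)$ either lies in $W'$, or gives a nonzero element $\partial s\in W''\cap H^0(Y,B+H'')$. So we may take for $R$ the maximum of the two divisors which the induction hypothesis provides for $(W',H)$ and $(W'',H'')$.
\end{proof}

\begin{pro}\label{pro:descent}
Let $(Y,\Delta)$ be a klt pair with $Y$ smooth of dimension $n$, and suppose that $K_Y+\Delta\sim_\Q G\geq0$. Assume that klt pairs of Kodaira dimension zero have good models in dimension $n-\kappa(Y,G)$.

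If $P$ is a pseudoeffective $\Q$-divisor with $\Supp P\subseteq\Supp G$, then $P+\varepsilon G$ is $\Q$-effective for all rational $\varepsilon>0$.
\end{pro}

\begin{proof}
\emph{Step 1.}
We first make the Iitaka fibration of $G$ a morphism. Fix a sufficiently large and divisible $k$, and let $\mu\colon Y'\to Y$ be a log resolution of $(Y,\Delta)$ and of the linear system $|kG|$. Write $K_{Y'}+\Delta'\sim_\Q\mu^*(K_Y+\Delta)+E$ with $(Y',\Delta')$ klt and $E\geq0$ exceptional. The multiples of $G':=\mu^*G+E$ have the same sections as those of $G$, and the statement for $G'$ and $\mu^*P$ implies the one for $G$ and $P$ by pushing forward.

We may thus assume that $(Y,\Delta)$ is log smooth and that the moving part of $|kG|$ is free. The Stein factorisation $f\colon Y\to Z$ of the associated morphism is then a model of the Iitaka fibration of $G$; if $\kappa(Y,G)=0$, then $Z$ is a point. It has the following properties:
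\begin{enumerate}
\item[(a)] a very general fibre $F$ has dimension $n-\kappa(Y,G)$, and $\kappa(F,G|_F)=0$,
\item[(b)] if $\Gamma$ is a prime divisor which is vertical over $Z$ or contained in $\Supp G$, then $cG-\Gamma$ is $\Q$-effective for $c\gg0$.
\end{enumerate}
For (b), note that $kG-f^*A$ is $\Q$-effective for some ample divisor $A$ on $Z$, and that any vertical $\Gamma$ lies in the pullback of a member of some $|jA|$.

\medskip

\emph{Step 2.}
After rescaling, we may assume that $P$ is integral. Choose $H$ as in Lemma \ref{lem:twist}, let $S$ be the sum of the components of $G$, and set $K:=\C(Z)$. This field is algebraically closed in $\C(Y)$. In this step we show that all the spaces $H^0(Y,mP+H)$ lie in one finite-dimensional $K$-subspace $W\subseteq\C(Y)$.

The pair $(F,\Delta|_F)$ is klt and $K_F+\Delta|_F\sim_\Q G|_F$, so by (a) and by our assumption it has a good model $\varphi\colon F\dashrightarrow F'$. The divisor $\varphi_*(G|_F)$ is effective, semiample and of Kodaira dimension zero, hence it is zero. Therefore $\varphi_*(S|_F)=0$. Since $\varphi^{-1}$ contracts no divisors, we obtain
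$$h^0\big(F,(jS+H)|_F\big)\leq h^0\big(F',\varphi_*(H|_F)\big)=:d\quad\text{for all }j\geq0.$$
Let $W_j\subseteq\C(Y)$ be the stalk of $f_*\OO_Y(jS+H)$ at the generic point of $Z$. Then $\dim_KW_j\leq d$ by semicontinuity. The spaces $W_j$ increase with $j$, so their union $W$ has dimension at most $d$. It contains each $H^0(Y,mP+H)$, because $mP\leq jS$ for large $j$.

\medskip

\emph{Step 3.}
By the choice of $H$ and by Lemma \ref{lem:derivation}, there are a divisor $R$ and functions $a_m\in K^*$ such that
\begin{equation}\label{eq:descent}
\ddiv a_m+mP+R\geq0\quad\text{for all }m\geq1.
\end{equation}
Each component of $\ddiv a_m+mP$ is vertical or contained in $S$. Hence \eqref{eq:descent} remains true if we delete from $R$ all components which are of neither type. Then by (b) there is an integer $c>0$ such that $cG-R$ is $\Q$-effective. Adding this to \eqref{eq:descent}, we find that $P+\frac{c}{m}G$ is $\Q$-effective for all $m\geq1$. The result follows since $G\geq0$.
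\end{proof}

\section{Nonvanishing from twisted forms}\label{sec:criterion}

In this section we show that a divisor $K_Y+\Delta+L$ is $\Q$-effective when there are many differential forms with values in its multiples. The following criterion takes the place of \cite[Theorems 4.1 and 4.2]{LP20b}.

\begin{thm}\label{thm:criterion}
Assume that klt pairs of Kodaira dimension zero have good models in dimensions at most $n-1$.

Let $(Y,\Delta)$ be a log smooth klt pair of dimension $n$ such that $D:=K_Y+\Delta$ is pseudoeffective. Let $L$ be a pseudoeffective $\Q$-divisor, and suppose that $L=0$ or that $D$ is $\Q$-effective. Set $M:=D+L$, and let $\ell$ be a positive integer such that $N:=\ell M$ is integral. If there is $p\geq0$ such that
$$H^0\big(Y,\Omega^p_Y\otimes\OO_Y(mN)\big)\neq0$$
for infinitely many positive integers $m$, then $M$ is $\Q$-effective.
\end{thm}

\begin{proof}
\emph{Step 1.}
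We construct a divisor $E\geq0$ such that:
\begin{enumerate}
\item[(a)] $M+\varepsilon E$ is $\Q$-effective for all rational $\varepsilon>0$,
\item[(b)] $cM-E$ is pseudoeffective for some $c>0$.
\end{enumerate}

For each $m$ as in the statement pick a nonzero section $u_m$, and regard it as a rational $p$-form. Let $V$ be the $\C(Y)$-vector space spanned by these forms, and choose a basis $u_{m_1},\dots,u_{m_r}$ among them. The line $\bigwedge^rV$ determines a saturated subsheaf of rank one of $\bigwedge^r\Omega_Y^p$. This subsheaf is reflexive, hence isomorphic to $\OO_Y(B)$ for some divisor $B$.

After renumbering the basis, infinitely many $u_m$ have a nonzero first coordinate. For these $m$, the product $u_m\wedge u_{m_2}\wedge\dots\wedge u_{m_r}$ is a nonzero section of $\OO_Y(B+kN)$, where $k=m+m_2+\dots+m_r$. Thus $|B+kN|\neq\emptyset$ for infinitely many positive integers $k$. Fix one of them, say $k_0$, and pick $E\in|B+k_0N|$. Then $E+(k-k_0)\ell M$ is $\Q$-effective for arbitrarily large $k$, which gives (a).

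Since $\bigwedge^r\Omega_Y^p$ embeds into $(\Omega_Y^1)^{\otimes pr}$, by Theorem \ref{thm:CP} there is $c_0\geq0$ such that $c_0D-B$ is pseudoeffective. Then (b) follows from
$$(c_0+k_0\ell)M-E\sim_\Q(c_0D-B)+c_0L.$$

\medskip

\emph{Step 2.}
Next we find an effective adjoint divisor whose support contains both $E$ and a representative of $M$. Fix a rational $\lambda>0$ such that $(Y,\Delta+\lambda E)$ is klt. There are effective $\Q$-divisors
$$E'\sim_\Q M+E\quad\text{and}\quad D'\sim_\Q D+\lambda E.$$
Indeed, $E'$ exists by (a), and $D'$ exists by (a) if $L=0$ and by assumption otherwise. For a small rational $\delta>0$, the pair $\big(Y,\Delta+\lambda E+\delta(E+E')\big)$ is klt, and its adjoint divisor is $\Q$-linearly equivalent to
$$G:=D'+\delta(E+E')\geq0.$$
The divisors $E$ and $M':=E'-E\sim_\Q M$ are supported on $G$. Moreover,
$$G\sim_\Q(1+\delta)M-L+(\lambda+2\delta)E.$$
As $M$ and $L$ are pseudoeffective, (b) implies that
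\begin{equation}\label{eq:psef}
M'-\eta G\quad\text{is pseudoeffective for some rational }\eta>0.
\end{equation}

\medskip

\emph{Step 3.}
If $\kappa(Y,G)>0$, then Proposition \ref{pro:descent} applies to $P=M'-\eta G$ by \eqref{eq:psef}, and shows that $M'=P+\eta G$ is $\Q$-effective.

Suppose now that $\kappa(Y,G)=0$, and let $\varepsilon>0$ be rational. By (a), we have $M'+\varepsilon E\sim_\Q T$ for some $T\geq0$. For a large integer $a$, the divisor $M'+\varepsilon E+aG$ is effective and supported on $G$. It therefore has Kodaira dimension zero, and is the only effective divisor in its $\Q$-linear equivalence class. So it equals $T+aG$, that is, $M'+\varepsilon E=T\geq0$. Letting $\varepsilon\to0$, we obtain $M'\geq0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section we prove Theorem \ref{thm:C} and derive Theorems \ref{thm:A} and \ref{thm:B} from it. The metrics and the Euler characteristic enter only through the following lemma, whose argument is that of \cite{DPS01} and \cite[Theorem 5.1]{LP20b}.

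\begin{lem}\label{lem:forms}
Let $(X,\Delta)$ be a klt pair with $\chi(X,\OO_X)\neq0$, and let $M$ be a $\Q$-divisor which carries a semipositive metric with generalised algebraic singularities. Then for each sufficiently high resolution $\pi\colon Y\to X$ and each sufficiently divisible positive integer $\ell$, there is $p\geq0$ such that
$$H^0\big(Y,\Omega_Y^p\otimes\OO_Y(m\ell\pi^*M)\big)\neq0$$
for infinitely many positive integers $m$.
\end{lem}

\begin{proof}
Twisted forms pull back injectively to higher resolutions, so it suffices to treat the resolution from Definition \ref{dfn:metric}. Since $\ell$ is sufficiently divisible, after taking a power of the metric we may assume that the divisor $B$ in that definition is integral. Set $N:=\ell\pi^*M-B$. Then $\OO_Y(mN)$ has a singular metric with curvature current $m\Theta$ for each $m\geq1$.

The variety $X$ has rational singularities by \cite[Theorem 5.22]{KM98}. Hence the polynomial $m\mapsto\chi\big(Y,\OO_Y(K_Y+mN)\big)$ takes the value $\pm\chi(X,\OO_X)\neq0$ at $m=0$, and so it has only finitely many roots. Consequently, there is $q$ such that $H^q\big(Y,\OO_Y(K_Y+mN)\big)\neq0$ for infinitely many $m\geq1$. For these $m$ and for $p=\dim Y-q$, Theorem \ref{thm:DPS} gives $H^0\big(Y,\Omega_Y^p\otimes\OO_Y(mN)\big)\neq0$. We conclude since $N\leq\ell\pi^*M$.
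\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The hypotheses depend only on the numerical class of $L$, so we may assume that $L'=L$. Let $\pi\colon Y\to X$ be a sufficiently high log resolution of $(X,\Delta)$, set $L_Y:=\pi^*L$, and write
$$D:=K_Y+\Delta_Y\sim_\Q\pi^*(K_X+\Delta)+E,$$
where $(Y,\Delta_Y)$ is log smooth and klt, and $E\geq0$ is $\pi$-exceptional. By pushing forward, it suffices to show that $D+tL_Y$ is $\Q$-effective for the given values of $t$.

Apply Lemma \ref{lem:forms} to $K_X+\Delta$ and to $K_X+\Delta+L$. Since $E\geq0$, the hypothesis on twisted forms in Theorem \ref{thm:criterion} holds both for $D$ and for $D+L_Y$. The case $L=0$ of that theorem shows that $D\sim_\Q D_0$ for some $D_0\geq0$. Knowing this, we may apply it again to obtain $D+L_Y\sim_\Q D_1$ for some $D_1\geq0$. For every rational $t$ we then have
$$D+tL_Y\sim_\Q D_t:=(1-t)D_0+tD_1.$$
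This divisor is effective when $0\leq t\leq1$, which proves (i).

For (ii), fix a rational $\delta>0$ such that $(Y,\Delta_Y+\delta D_1)$ is klt, and set
$$G:=D_0+\delta D_1\sim_\Q K_Y+\Delta_Y+\delta D_1.$$
Let $t>0$ be rational. For a small rational $\eta>0$, the divisor
$$P:=D_t-\eta G\sim_\Q(1-\eta-\eta\delta)D+(t-\eta\delta)L_Y$$
is pseudoeffective and supported on $G$. By the additional assumption, Proposition \ref{pro:descent} applies whatever the value of $\kappa(Y,G)$. Hence $D_t=P+\eta G$ is $\Q$-effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We check the assumptions of Theorem \ref{thm:C}. Flips and small $\Q$-factorialisations of klt pairs exist by \cite{BCHM}. Thus termination and abundance in dimensions at most $n-1$ give good models in those dimensions.

By \cite[Corollary 1.2]{HMX14}, termination of flips in dimension $n-1$ implies termination of flips for every $n$-dimensional $\Q$-factorial projective klt pair whose adjoint divisor is num-effective. In particular, every $n$-dimensional klt pair of Kodaira dimension zero has a minimal model, and under the assumption in (ii) this model is good.

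Theorem \ref{thm:C} now gives both assertions for rational $t$, with $t_0=1$. For real $t$ they follow by taking convex combinations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The pair $(X,\Delta)$ has a good model, so $K_X+\Delta$ is $\Q$-effective, and hence carries a metric as in Definition \ref{dfn:metric}. Part (i) is then Theorem \ref{thm:C}(i) with $L=0$, $L'=D-(K_X+\Delta)$ and $t=1$.

For (ii), we may assume by (i) that $D\geq0$. Pick a rational $\varepsilon>0$ such that $(X,\Delta+\varepsilon D)$ is klt. This pair has a good model and $K_X+\Delta+\varepsilon D\equiv(1+\varepsilon)(K_X+\Delta)$ is nef, so $K_X+\Delta+\varepsilon D$ is semiample by the Negativity lemma. It vanishes on the same curves as $K_X+\Delta$, so the two divisors define the same fibration $f\colon X\to Z$. Write $K_X+\Delta\sim_\Q f^*A$ and $K_X+\Delta+\varepsilon D\sim_\Q f^*A'$ with $A$ and $A'$ ample. Then $D\sim_\Q f^*A''$, where $A'':=\frac1\varepsilon(A'-A)$. From $f^*A''\equiv f^*A$ we get $A''\equiv A$. Hence $A''$ is ample and $D$ is semiample.
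\end{proof}

\end{document}
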